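# A short proof of the limit profiles for the $k$-cycle shuffle with repeated cards

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Shen's Poisson and Gaussian limit profiles for the random $k$-cycle shuffle of $n=ml$ cards, with $l$ copies of each of $m$ types. One argument covers both profiles, all $m,l\ge2$, and all $k=o(n)$. It uses only textbook identities and imports no character estimate. The main observation is that each low-level component of the density asymptotically attains equality in the Cauchy–Schwarz inequality. This forces it to be close to a Charlier or Hermite polynomial in the number of correctly placed cards.

## 1. Introduction

Let $\Omega$ be the set of words $x:[n]\to[m]$ that use each letter exactly $l$ times. Fix a starting word $o\in\Omega$. One step of the shuffle replaces $x$ by $x\circ\tau$, where $\tau\in\mathfrak S_n$ is a uniform $k$-cycle. This is the $k$-cycle walk on the coset space $(\mathfrak S_l)^m\backslash\mathfrak S_n$. Let $d(t)$ be its total variation distance from the uniform law after $t$ steps, and put
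$$A=\sqrt{n(m-1)},\qquad \theta=(1-k/n)^t .$$
Limits are taken along any sequence of parameters with $n\to\infty$. We write $\Phi$ for the standard normal distribution function.

**Theorem 1.** *Let $m,l\ge2$ and $2\le k=o(n)$. Suppose that $A\theta\to\beta\in(0,\infty)$. Then*
$$d(t)\longrightarrow\begin{cases} d_{TV}\big(\mathrm{Pois}(l+\beta\sqrt l),\,\mathrm{Pois}(l)\big)&\text{if $l$ is fixed},\\[2pt] 2\Phi(\beta/2)-1&\text{if } l\to\infty.\end{cases}$$

If $k=o(n/\log n)$ and $t=O(\frac nk\log n)$, then $\theta\sim e^{-kt/n}$, and rounding $t$ has no effect on the limit. So the two main theorems of Shen [10] are special cases.

* **[10, Theorem 1.4].** Let $l\ge2$ be fixed, $k=o(n/\log n)$ and $t=\frac nk(\log n+c)$. Then $\beta=e^{-c}/\sqrt l$, so $d(t)\to d_{TV}(\mathrm{Pois}(l+e^{-c}),\mathrm{Pois}(l))$.
* **[10, Theorem 1.3].** Let $l\to\infty$ with $l=o(\log n)$, let $k\le n^{c_0+o(1)}$ with $c_0<1$, and let $t=\frac nk(\log n-\frac12\log l+c)$. Then $\beta=e^{-c}$, so $d(t)\to2\Phi(e^{-c}/2)-1$.

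### Previous work

For distinct cards, cutoff is due to Diaconis and Shahshahani [2] for $k=2$, to Berestycki, Schramm and Zeitouni [1] for fixed $k$, and to Hough [3] for $k=o(n)$. The profile is due to Teyssier [13] for $k=2$ and to Nestoridi and Olesker-Taylor [6] for $k=o(n)$. Teyssier [14] extended it to all conjugacy classes with order $n$ fixed points, using the character bounds of [7].

For repeated cards and $k=2$, cutoff goes back to Scarabotti [8]. Shen [10] obtained the two profiles above in three stages:

1. He bounds the spectral tail in five regimes, using character estimates from [3] and [6].
2. Following Jain and Sawhney [4], he approximates the walk by an auxiliary measure with planted fixed points.
3. He analyses the fixed-point set of that measure on the quotient.

The later work [9] sharpens stage 2 and reuses stage 1. In [11], Shen obtained the Gaussian profile for lazy transpositions and all $l\to\infty$, again through the auxiliary measure, together with combinatorial central limit theorems. The extension to $k$-cycles is posed there as a problem.

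### What is new

* Stages 2 and 3 are not needed. Lemma 5 identifies the density in a few lines, and the only probabilistic computation concerns a *uniform* deck.
* Stage 1 is proved from scratch. It needs two character estimates, each obtained by integrating Frobenius's formula over one circle, with no case distinction on $k$.
* The result is stronger. The restriction $l=o(\log n)$ is removed, and $k$ may be any $o(n)$. This settles the problem from [11] for $k=o(n)$.

Shen's approximation theorem [10, Theorem 1.6] is not used. For completeness, the appendix derives it too, with its error rate.

Several ideas are borrowed. Contour integration, and separating the first-row pole in Lemma 2(a), follow Hough [3]. Lemma 2(b) is a crude but uniform version of the fixed-$k$ asymptotics of Vershik–Kerov and Wassermann. The dimension count adapts one from [2], and working directly on the quotient follows [8, 11]. Truncation to bounded levels comes from [13], where Charlier polynomials arise for distinct cards through the Murnaghan–Nakayama rule. Lemma 4 uses a size-bias coupling, as in Stein's method.

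### Classical facts used

These can be found in [5, 12]. For $\lambda\vdash n$, let $\lambda'$ be the conjugate partition, $\chi_\lambda$ the irreducible character, and $d_\lambda$ its dimension, which is the number of standard tableaux of shape $\lambda$. Put $s_\lambda=\chi_\lambda(\tau)/d_\lambda$, so that $s_{\lambda'}=(-1)^{k-1}s_\lambda$. The *level* of $\lambda$ is $n-\lambda_1$. Write $(z)_k=z(z-1)\cdots(z-k+1)$.

**Young's rule.** Give $\Omega$ the uniform probability measure. Then $L^2(\Omega)=\bigoplus_\lambda V_\lambda$ orthogonally, where $V_\lambda$ consists of $K_\lambda$ copies of the irreducible representation $\lambda$. Here $K_\lambda$ counts the semistandard tableaux of shape $\lambda$ that use each of $1,\dots,m$ exactly $l$ times. Put $D_\lambda=\dim V_\lambda=d_\lambda K_\lambda$. By Schur's lemma, the transition operator acts on $V_\lambda$ as the scalar $s_\lambda$.

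**Branching rule.** The multiplicity of the trivial representation in the restriction of $\lambda$ to $\mathfrak S_{n-j}$ is the number of standard tableaux of skew shape $\lambda/(n-j)$. It is zero if the level exceeds $j$. Hence a function on $\Omega$ that depends on only $j$ positions has no component of level above $j$.

**RSK.** There are $q^r$ pairs consisting of a standard tableau with $r$ boxes and a semistandard tableau of the same shape over a $q$-letter alphabet.

**Frobenius's formula** [5, I.7, Example 7]. Let $\varphi(x)=\prod_{i=1}^n(x-\lambda_i-n+i)$. Then $(n)_ks_\lambda$ is the coefficient of $1/x$ in the expansion at infinity of $-\frac1k(x)_k\,\varphi(x-k)/\varphi(x)$.

## 2. Two character estimates

Let $i$ range over the diagonal boxes $(i,i)$ of $\lambda$, and put
$$a_i=\lambda_i-i,\qquad b_i=\lambda_i'-i+1,\qquad h_i=a_i+b_i .$$
The $h_i$ are the diagonal hook lengths, so $\sum h_i=n$.

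Telescope the product of $(z-c)/(z-c+1)$ over all boxes, where $c$ is column index minus row index. Doing so along rows, and then along diagonal hooks, gives
$$\varphi(z+n)=(z+n)_n\prod_i\frac{z-a_i}{z+b_i}.$$
So with $x=z+n$, Frobenius's formula becomes
$$s_\lambda=\frac1{2\pi \mathrm i}\oint\frac{(z)_k}{(n)_k}\,G(z)\,dz, \tag{1}$$
where the contour encloses all poles and
$$G=\frac1k\Big(1-\prod_i(1-ku_i)\Big),\qquad u_i(z)=\frac{h_i}{(z-a_i)(z+b_i-k)} .$$
Put $U=\sum_i|u_i|$. Expanding the product gives
$$|G|\le Ue^{kU},\qquad \Big|G-\sum_iu_i\Big|\le kU^2e^{kU}. \tag{2}$$

**Lemma 2.** *Let $k\ge2$.*

*(a) There is an absolute constant $\delta_0>0$ such that, if $\lambda$ has level $r$ and $r,k\le\delta_0n$, then*
$$s_\lambda=(1-k/n)^r\exp\big(O(kr^2/n^2)\big),$$
*with an absolute implied constant.*

*(b) Fix $\epsilon>0$ and let $k=o(n)$. For large $n$, every $\lambda\vdash n$ satisfies*
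$$|s_\lambda|\le(M/n+\epsilon)^{k-1},\qquad\text{where } M=\max(\lambda_1,\lambda_1').$$

*Proof.* (a) We may assume $r\ge1$ and $w:=r+k\le n/8$. All poles other than $a_1=n-r-1$ lie in $|z|\le w$. Also $n-r\le h_1\le n$ and $\sum_{i\ge2}h_i\le r$. By (1), $s_\lambda=T+E$, where $T$ is the residue at $a_1$ and $E$ is the contribution of the circle $|z|=2w$.

The residue is
$$T=\frac{(n-r-1)_k}{(n)_k}\Big(1-\frac k{h_1}\Big)^{-1}\prod_{i\ge2}\big(1-ku_i(a_1)\big).$$
Its first factor equals $\prod_{j=0}^r\big(1-\frac k{n-j}\big)$. For $n-r\le y\le n$ we have $1-k/y=(1-k/n)e^{O(kr/n^2)}$. Moreover $\sum_{i\ge2}k|u_i(a_1)|\le4kr/n^2\le\frac12$. Hence
$$T=(1-k/n)^re^{O(kr^2/n^2)}\qquad\text{and}\qquad T\ge\frac{(n-w)^k}{2\,(n)_k}.$$

On the circle,
$$U\le\frac{n}{(n/2)w}+\frac r{w^2}\le\frac3w .$$
So $kU\le3$, and $G=O(1/w)$ by (2). Thus $E=O\big((3w)^k/(n)_k\big)$. Since $4w/n\le\frac12$ and $w\le2rk$,
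$$E/T=O\big((4w/n)^k\big)=O\big(2^{-k}w^2/n^2\big)=O(r^2/n^2).$$
This proves (a) when $\delta_0$ is small enough.

(b) Integrate over the circle $|z|=M+\epsilon n/2$. For large $n$, the points $a_i$, $-b_i$ and $k-b_i$ lie inside it, at distance at least $\epsilon n/3$ from it. On the circle we therefore have $U=O_\epsilon(1/n)$. Deleting $k$ from the denominator of $u_i$ changes $u_i$ by $O_\epsilon(kh_i/n^3)$. So (2) gives
$$G(z)=\sum_i\Big(\frac1{z-a_i}-\frac1{z+b_i}\Big)+O_\epsilon(k/n^2).$$
Put $q=(M+\epsilon n/2+k)/(n-k)$. On and inside the circle, $|(z)_k/(n)_k|\le q^{k-1}|z|/n$. By Cauchy's formula,
$$|s_\lambda|\le q^{k-1}\Big(\sum_i\frac{a_i+b_i}n+O_\epsilon(k/n)\Big)=q^{k-1}(1+o(1)).$$
Since $q=M/n+\epsilon/2+o(1)$ uniformly in $\lambda$, and $k-1\ge1$, the claim follows. ∎

## 3. High levels are negligible

This section also allows $l=1$, in which case $D_\lambda=d_\lambda^2$. We have
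$$\sum_{\lambda_1=n-r}D_\lambda\le\binom nr(m-1)^r\le\frac{A^{2r}}{r!},\qquad \sum_{\lambda_1'=n-r}D_\lambda\le\binom nr m^r. \tag{3}$$

To see this, recall that $D_\lambda$ counts pairs of a standard tableau and a semistandard tableau with prescribed entries. Delete the first row of both. This loses no information, because the deleted entries are the missing ones in sorted order. There are at most $\binom nr$ choices for the set of entries left in the standard tableau. The entries left in the semistandard tableau lie in $\{2,\dots,m\}$. RSK now gives the first bound. Deleting the first column gives the second.

Put $\rho(\lambda)=n-\max(\lambda_1,\lambda_1')$.

**Lemma 3.** *Let $2\le k=o(n)$ and $\log(1/\theta)\sim\log A$. For large $n$ and all $R\ge0$,*
$$\sum_{\rho(\lambda)>R}D_\lambda s_\lambda^{2t}\le2\sum_{r>R}\frac{(4A^2\theta^2\sqrt r)^r}{r!}+e^{-n}.$$

*Proof.* We have $kt/n\sim\log A$, $\sqrt n\le A\le n$ and $m^2\le nm\le2A^2$. By (3),
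$$\sum_{\rho(\lambda)=r}D_\lambda\le2\binom nrm^r\le2\min\Big\{\frac{(2A^2)^r}{r!},\ 4^nA^r\Big\}. \tag{4}$$
Let $r=\rho(\lambda)\ge1$. For $r\le\delta_0n$, Lemma 2(a) applied to $\lambda$ or $\lambda'$ gives $s_\lambda^{2t}\le(\theta^2n^{Cr/n})^r$, with $C\ge1$ absolute. Fix $\delta=\min\{\delta_0,1/(4C)\}$.

*Case $r\le\delta n$.* Here $n^{Cr/n}\le2\sqrt r$. Indeed, the left side is $1+o(1)$ for $r\le\sqrt n$, and at most $n^{1/4}$ otherwise. With (4), this gives the series in the statement.

*Case $r>\delta n$.* Put $\eta=\delta/3$. On $[\delta,1]$ we have $1-x\le e^{-x-x^2/2}<e^{-(1+\eta)x}$. By compactness, there is $\epsilon>0$ with $1-x+\epsilon\le e^{-(1+\eta)x}$ on this interval. Lemma 2(b) and $2(k-1)\ge k$ give
$$s_\lambda^{2t}\le e^{-(1+\eta)rkt/n}\le A^{-(1+\eta/2)r}.$$
By (4), these partitions contribute at most $2n\,4^nA^{-\eta\delta n/2}\le e^{-n}$. ∎

## 4. Matches in a uniform deck

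In this section and the next, assume the hypotheses of Theorem 1. Define
$$F(x)=\#\{i:x_i=o_i\},\qquad v=l(1-1/m)\ge1,\qquad Z=\frac{F-l}{\sqrt v}.$$
Note that $Z(o)=(n-l)/\sqrt v=A$.

If $l$ is fixed, let $Y=(W-l)/\sqrt l$ with $W\sim\mathrm{Pois}(l)$. If $l\to\infty$, let $Y$ be standard normal.

**Lemma 4.** *Under the uniform law on $\Omega$, every moment of $Z$ converges to that of $Y$. Consequently $\mathbb E|q(Z)|\to\mathbb E|q(Y)|$ for every polynomial $q$.*

*Proof.* Choose $(X,I,J)$ uniformly among the triples in $\Omega\times[n]^2$ with $X_J=o_I$. Each word lies in $nl$ such triples, so $X$ is uniform.

Let $X'$ be $X$ with positions $I$ and $J$ swapped. Then $(X',I,J)$ is uniform among the triples with $X'_I=o_I$, so $X'$ has density $F/l$. Hence, for every function $g$,
$$\mathbb E[(F-l)g(F)]=l\,\mathbb E[g(F+\Delta)-g(F)],$$
where
$$\Delta=F(X')-F(X)=1-\mathbf 1_{X_I=o_I}-\mathbf 1_{X_J=o_J}+\mathbf 1_{X_I=o_J}.$$
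Taking $g(F)=Z^j$ gives, for $j\ge0$,
$$\mathbb EZ^{j+1}=\frac m{m-1}\sum_{i=1}^j\binom ji v^{(1-i)/2}\,\mathbb E[\Delta^iZ^{j-i}]. \tag{5}$$
Since $|\Delta|\le2$, induction over odd $j$ shows that every moment of $Z$ is bounded.

The moments of $Y$ satisfy a similar recursion. In the Poisson case, the identity $\mathbb E[Wg(W)]=l\,\mathbb Eg(W+1)$ gives
$$\mathbb EY^{j+1}=\sum_{i=1}^j\binom jil^{(1-i)/2}\,\mathbb EY^{j-i}.$$
In the normal case, $\mathbb EY^{j+1}=j\,\mathbb EY^{j-1}$. By induction it suffices to show that (5) agrees with the relevant recursion up to $o(1)$. Passing to subsequences, we may assume that $m\to\infty$ or that $m$ is constant.

Suppose $m\to\infty$. The pair $(I,J)$ is uniform on $[n]^2$. Conditioning on it shows that each indicator in $\Delta$ has mean at most $\frac1n+\frac l{n-1}\to0$. So $\Delta\to1$ in $L^2$, and we may replace $\Delta$ by $1$ in (5). This gives the required recursion, whether $l$ is fixed or tends to infinity.

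Suppose $m$ is constant. Then $v\to\infty$, so only the term $i=1$ in (5) matters. The hypergeometric counts $N_{ab}=\#\{i:o_i=a,\ X_i=b\}$ satisfy $N_{ab}/n\to m^{-2}$ in probability. Therefore
$$\mathbb E[\Delta\mid X]=1-\frac{2F}n+\frac1{nl}\sum_{a,b}N_{ab}N_{ba}\longrightarrow1-\frac1m$$
in probability, and in $L^2$ by boundedness. This gives the normal recursion.

Finally, the law of $Y$ is determined by its moments, so $Z\to Y$ in distribution. The last assertion follows because $q(Z)$ is bounded in $L^2$. ∎

## 5. Proof of Theorem 1

Define
$$L_\beta(y)=\begin{cases}e^{-\beta\sqrt l}\,(1+\beta/\sqrt l)^{\,l+y\sqrt l}&\text{if $l$ is fixed},\\ e^{\beta y-\beta^2/2}&\text{if }l\to\infty.\end{cases}$$
Then $L_\beta(Y)$ is the likelihood ratio of $\mathrm{Pois}(l+\beta\sqrt l)$ to $\mathrm{Pois}(l)$, or of $N(\beta,1)$ to $N(0,1)$. In both cases, the limit claimed in Theorem 1 is $\frac12\mathbb E|L_\beta(Y)-1|$.

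Expand in powers of $\beta$:
$$L_\beta(Y)=\sum_{r\ge0}\frac{\beta^r}{r!}\,p_r(Y). \tag{6}$$
Each $p_r$ is a monic polynomial of degree $r$, namely a rescaled Charlier polynomial or a Hermite polynomial. In both cases $\mathbb E[L_\alpha(Y)L_\beta(Y)]=e^{\alpha\beta}$. So the $p_r(Y)$ are orthogonal with $\mathbb Ep_r(Y)^2=r!$, and (6) converges in $L^2$.

Let $\psi=|\Omega|\mathbf 1_{\{o\}}$ be the initial density, so that $\langle\psi,g\rangle=g(o)$ for all $g\in L^2(\Omega)$. Let $\psi_\lambda$ be its projection onto $V_\lambda$, and let $\psi_r$ be the sum of the $\psi_\lambda$ of level $r$.

The projection onto $V_\lambda$ commutes with the transitive action of $\mathfrak S_n$. Its diagonal entries therefore all equal $D_\lambda/|\Omega|$. Together with (3), this gives
$$\|\psi_\lambda\|^2=\psi_\lambda(o)=D_\lambda,\qquad \|\psi_r\|^2\le A^{2r}/r!. \tag{7}$$

The following is the key step.

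**Lemma 5.** *For each fixed $r$, we have $\big\|A^{-r}\psi_r-p_r(Z)/r!\big\|\to0$.*

*Proof.* The function $p_r(Z)$ is a sum of functions that each depend on at most $r$ positions. So it has no component of level above $r$, and
$$p_r(A)=p_r(Z(o))=\langle\psi,p_r(Z)\rangle=\sum_{j\le r}\langle\psi_j,p_r(Z)\rangle .$$
By Lemma 4, $\|p_r(Z)\|^2\to r!$. By (7), the terms with $j<r$ are then $O(A^{r-1})$. Since $p_r$ is monic and $A\to\infty$, it follows that $\langle A^{-r}\psi_r,p_r(Z)\rangle\to1$. Using (7) again,
$$\Big\|A^{-r}\psi_r-\frac{p_r(Z)}{r!}\Big\|^2\le\frac1{r!}-\frac2{r!}+\frac1{r!}+o(1)=o(1).\qquad∎$$

The transition matrix is symmetric, so the density after $t$ steps is $f=\sum_\lambda s_\lambda^t\psi_\lambda$.

For fixed $r$, Lemma 2(a) and $kt/n=O(\log n)$ give $s_\lambda^t=(1+o(1))\theta^r$ at level $r$. By (7) and Lemma 5, the level-$r$ part of $f$ is therefore
$$(A\theta)^rA^{-r}\psi_r+o(1)=\frac{\beta^r}{r!}\,p_r(Z)+o(1)\qquad\text{in }L^2(\Omega).$$

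Now fix $R$ and put $q_R=\sum_{r\le R}\beta^rp_r/r!$. If $D_\lambda\ne0$, then $\lambda_1'\le m\le n/2$, because columns of a semistandard tableau are strictly increasing. So for large $n$, every such $\lambda$ of level above $R$ has $\rho(\lambda)>R$. By (7) and Lemma 3,
$$\limsup_{n\to\infty}\|f-q_R(Z)\|^2\le\xi_R:=2\sum_{r>R}\frac{(5\beta^2\sqrt r)^r}{r!}.$$
This series converges because $r!\ge(r/e)^r$, so $\xi_R\to0$ as $R\to\infty$.

Since $2d(t)=\mathbb E|f-1|$, Lemma 4 yields
$$\limsup_{n\to\infty}\Big|\,2d(t)-\mathbb E|q_R(Y)-1|\,\Big|\le\sqrt{\xi_R}.$$
Let $R\to\infty$ and use (6). We obtain $d(t)\to\frac12\mathbb E|L_\beta(Y)-1|$, which proves Theorem 1. ∎

## Appendix. The approximation theorem

Let $\mu_t$ be the law of a product of $t$ independent uniform $k$-cycles in $\mathfrak S_n$. Put
$$\gamma=\exp\Big(-\frac kn\Big(t-\Big\lfloor\frac{n\log n}k\Big\rfloor\Big)\Big).$$
Let $\nu_j$ be the law obtained by fixing a uniform $j$-subset pointwise and permuting the other points uniformly, subject to the sign being $(-1)^{(k-1)t}$. Any convention may be used for $j\ge n-1$. The auxiliary measure $\nu$ of [10] is the mixture of the $\nu_j$, with $j\sim\mathrm{Pois}(\gamma)$ conditioned on $j\le n$.

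**Proposition 6.** *Suppose that $k\ge2$, that $\varepsilon:=k\log n/n\to0$, and that $1/\log n\le\gamma\le\log n$. Then $d_{TV}(\mu_t,\nu)=O(\varepsilon e^{2\gamma^2})$.*

The bound is $o(1)$ when $t=\frac nk(\log n+c)$. It is at most $n^{c_0-1+o(1)}$ when $k\le n^{c_0+o(1)}$ and $\gamma^{\pm2}=o(\log n)$. These are the two parts of [10, Theorem 1.6]. The proof is the Fourier comparison of [4, 10], with Lemmas 2 and 3 as its estimates.

*Proof.* Let $R=\lfloor n^{1/3}\rfloor$ and $Q\sim\mathrm{Pois}(\gamma)$. Markov's inequality for $2^Q$ gives, for large $n$ and all $r\ge0$,
$$\mathbb P(Q>R-r)\le e^\gamma2^{r-R}\le2^r\varepsilon. \tag{8}$$
So at a cost of $\varepsilon$ we may replace $\nu$ by $\tilde\nu=\sum_{j\le R}\mathbb P(Q=j)\nu_j$. Put $c_\lambda=\sum_\sigma\tilde\nu(\sigma)\chi_\lambda(\sigma)/d_\lambda$. By Cauchy–Schwarz and Plancherel,
$$\Big(\sum_\sigma|\mu_t(\sigma)-\tilde\nu(\sigma)|\Big)^2\le\sum_\lambda d_\lambda^2(s_\lambda^t-c_\lambda)^2. \tag{9}$$
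Both measures live on the same coset of the alternating group, so $\lambda$ and $\lambda'$ contribute equally.

The mean of $\chi_\lambda$ under $\nu_j$ is the multiplicity of the trivial representation, plus or minus that of the sign representation, in the restriction to $\mathfrak S_{n-j}$. Hence $c_\lambda=0$ when $\rho(\lambda)>R$. We have $\theta=(\gamma/n)e^{O(\varepsilon)}$, so Lemma 3 applies with $l=1$ and $A\theta\le2\log n$. It shows that these $\lambda$ contribute $O(2^{-R})=O(\varepsilon^2)$ to (9).

Now let $\lambda$ have level $r\le R$, and let $\lambda^*$ be $\lambda$ without its first row. For $j\le R$, the branching rule shows that the mean above is $\binom jrd_{\lambda^*}$. The hook length formula gives
$$d_\lambda=\binom nrd_{\lambda^*}\prod_{j\le\lambda_2}\Big(1+\frac{\lambda_j'-1}{\lambda_1-j+1}\Big)^{-1}=\frac{n^r}{r!}\,d_{\lambda^*}\,e^{O(r^2/n)}.$$
Using this for $c_\lambda$ and Lemma 2(a) for $s_\lambda$, we get
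$$c_\lambda=(\gamma/n)^re^{O(r^2/n)}\,\mathbb P(Q\le R-r),\qquad s_\lambda^t=(\gamma/n)^re^{O(r\varepsilon+r^2\log n/n)}.$$
Both error exponents are $O(r^2\varepsilon)$, and both are $o(r)$ uniformly for $1\le r\le R$. By (8) and $|e^x-1|\le|x|e^{|x|}$, it follows that
$$s_\lambda^t-c_\lambda=O\big(\varepsilon(2\gamma/n)^r\big).$$
By (3), these $\lambda$ and their conjugates contribute $O\big(\varepsilon^2\sum_r(4\gamma^2)^r/r!\big)=O(\varepsilon^2e^{4\gamma^2})$ to (9). ∎
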